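# Untangling from every vertex position: tight bounds beyond wheels and fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Pikhurko, Ravsky, Schacht and Verbitsky showed that wheels and fans can be placed on any n points so that only O(√n) vertices stay fixed in an untangling. We prove this for all 3-connected planar graphs of bounded radius and all triangulations of bounded treewidth. We also show that no planar graph has a bound of smaller order. For arbitrary 3-connected planar graphs, and for cycles, we prove the bound O(n^{2/3}) on every point set. This closes the logarithmic gap in the polygon untangling problem.

## 1. Introduction

All drawings are straight-line, and a drawing is *plane* if it is crossing-free. Let G be a planar graph on n vertices, and let π: V(G) → ℝ² be injective. Write fix(G,π) for the largest number of vertices on which a plane drawing of G agrees with π. For an n-point set X, let fix^X(G) be the minimum of fix(G,π) over bijections π: V(G) → X. Put

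$$\mathrm{fix}(G)=\min_X \mathrm{fix}^X(G),\qquad \mathrm{FIX}(G)=\max_X \mathrm{fix}^X(G).$$

### Best previous results

**Every position.** The main theorem of Kang et al. [13] states that

$$\mathrm{FIX}(W_n)\le(2+o(1))\sqrt n,\qquad \mathrm{FIX}(F_n)\le(2\sqrt2+o(1))\sqrt n$$

for the wheel and the fan. Their method needs a vertex adjacent to almost all others. Their best example of bounded degree has FIX = O(n/log n). They asked for any bound o(n) for cycles, binary trees and star forests. I know of no later improvement of these bounds on FIX.

**Special positions.** Pach and Tardos [15] proved fix^X(C_n) = O((n log n)^{2/3}) for X in convex position. Cibulka [6] extended this to 3-connected planar graphs, and obtained O(√n (log n)^{3/2}) for complete binary trees, again in convex position. He also proved fix(C_n) = Ω(n^{2/3}). The gap for cycles remains open in the survey [8]. Cano, Tóth and Urrutia [4] constructed planar graphs with fix(G) = O(n^{0.4948}).

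**Lower bounds.** The best bound valid for all planar graphs was FIX(G) ≥ fix(G) = Ω(n^{1/4}), due to Bose et al. [3].

### New results

Let w(G) be the largest treewidth of a planar supergraph of G on the same vertex set. For a triangulation, w(G) is its treewidth. If G has radius ρ, then w(G) ≤ 3ρ+1, because planar graphs of radius at most ρ have treewidth at most 3ρ+1 [16].

**Theorem 1.** For every Δ there is a constant c_Δ such that every n-vertex planar graph G (n ≥ 2) with a spanning tree of maximum degree at most Δ satisfies

$$\mathrm{FIX}(G)\le c_\Delta\,\min\Big\{\sqrt{n\,w(G)},\ n^{2/3}\Big\}.$$

**Theorem 2.** For every n ≥ 4 there is an n-point set X_n in convex position such that every n-vertex planar graph G satisfies

$$\mathrm{FIX}(G)\ge \mathrm{fix}^{X_n}(G)\ge\sqrt{n/2}.$$

**Theorem 3.** The forest kS_k of k stars with k vertices each satisfies FIX(kS_k) = O(√n log n / log log n), where n = k².

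Every 3-connected planar graph has a spanning tree of maximum degree at most 3 [2]. So we obtain the following.

| Graphs | Previously known for FIX | Now |
|---|---|---|
| 3-connected, bounded radius | O(√n) if some degree is n − o(√n) | Θ(√n) |
| Triangulations of bounded treewidth | the same special case | Θ(√n) |
| Best example of bounded degree | O(n/log n) | Θ(√n) |
| All 3-connected planar graphs | no o(n) bound | O(n^{2/3}) |
| Cycles | no o(n) bound | Θ(n^{2/3}) |
| Complete binary trees | no o(n) bound | O(√(n log n)) |
| Minimum over all planar graphs | Ω(n^{1/4}), O(√n) | Θ(√n) |

For the third row, take the cube of a path. It is a triangulation of treewidth 3 and maximum degree at most 6.

There are three further consequences.

* Together with Cibulka's lower bound, Theorem 1 gives **fix^X(C_n) = Θ(n^{2/3}) for every X**. In particular fix(C_n) = Θ(n^{2/3}). The bounds for cycles, 3-connected graphs and binary trees improve [6, 15] even in convex position.
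* For the graphs of [4], Theorem 2 gives fix^{X_n}(G) ≥ n^ε fix(G) for some fixed ε > 0 and all large n. Thus FIX can exceed fix by a power of n, and a convex position suffices. This answers Problems 1 and 4 of [13]. It also shows that the bound of [4] cannot be extended to every position.
* Theorems 1 and 3 answer Problem 3 of [13]. Theorem 3 also settles Problem 2 up to a logarithmic factor (Section 5).

Wheels and fans are instances of Theorem 1 with Δ = 2 and w(G) ≤ 4. We do not improve the constants 2 and 2√2 for these two graphs, nor the exponent of [4], which concerns a single position.

**Method and credit.** Random placement and decomposition by separators go back to Pach and Tardos [15]. The new step is a bound, valid for arbitrary point sets, on the number of extendable partial placements (Proposition 8). Lemma 5 is related to the exponential bound of Francke and Tóth [11] for plane graphs with polyline edges; we prove it directly.

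Theorem 2 uses nested intervals and exponential stretching, ideas from work on universal point sets [1, 12], together with tropical segments [7]. Eppstein [9] proved the related fact that every planar graph can be drawn so that a convex curve crosses all its faces.

## 2. Tools

We use three published facts.

**(F1)** For t points in general position, there are 2^{O(t)} partitions into parts with pairwise disjoint convex hulls [18].

**(F2)** There are 2^{O(t)} unlabelled planar graphs on at most t vertices [19]. Hence the same bound holds if a bounded number of vertex sets and edge sets are marked.

**(F3)** Let H be a planar graph with N vertices, treewidth at most h, and nonnegative vertex weights. One can delete at most min{√(8N), h+1} vertices so that each remaining component has at most 2/3 of the total weight [14, 16].

We also use two elementary facts. A plane drawing stays plane under small perturbations. A plane drawing in general position, with a triangle enclosing all other vertices, can be completed to a triangulation by adding straight edges.

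**Lemma 4.** Let H be a planar graph with N vertices and treewidth at most h. Let F be a set of t vertices, and let r ≥ 1. There is a vertex set S with

$$|S|\le16\min\Big\{\sqrt{Nt/r},\ (h+1)t/r\Big\}$$

such that every component of H − S contains at most r vertices of F.

*Proof.* The weight of a subgraph is its number of vertices in F. As long as a component has weight greater than r, split it using (F3).

Fix i ≥ 0, and consider the components split during this process whose weights lie in (r(3/2)^i, r(3/2)^{i+1}]. None contains another, so they are disjoint. There are therefore at most m_i = (t/r)(2/3)^i of them. Their separators have total size at most (h+1)m_i, and also at most √(8Nm_i) by Cauchy–Schwarz. Summing over i gives the result. ∎

## 3. Counting partitions

A small separator in a plane drawing partitions both the fixed vertices and their positions. We show that each of these partitions has only exponentially many possibilities.

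A *rooted triangulation* M is a maximal planar graph on at least three vertices with a specified outer triangle. The vertex triples of its inner faces do not depend on the drawing.

Let Y be a finite point set. Call a plane drawing of M *Y-generic* if:

* it has the specified outer triangle, and this triangle encloses Y;
* no vertex lies on a point of Y;
* the vertices and Y together are in general position.

Such a drawing defines a *location map*, which sends each y ∈ Y to the inner face of M containing it.

**Lemma 5.** Let M be a rooted triangulation with at most k vertices, and let Y be a set of at most t points in general position. The Y-generic drawings of M define at most 2^{O(k+t)} location maps.

*Proof.* Let A(k,t) be the maximum number of location maps, and put a(k) = A(k,2k).

The nonempty fibres of a location map have disjoint convex hulls, and there are at most 2k of them. The map is determined by this partition and its values on one fixed representative of each part. By (F1),

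$$A(k,t)\le 2^{O(t)}a(k).\tag{1}$$

It remains to bound a(k). Let k ≥ 12 and |Y| ≤ 2k. Let D be the dual graph on the inner faces of M; it has at most 2k vertices. Apply Lemma 4 to D with F = V(D) and r = 384². We get a set Z of at most k/12 faces such that every component of D − Z has at most r faces.

Call each of these components, and each single face in Z, a *cell*. Let H be the subgraph of M formed by the outer triangle and the boundaries of the faces in Z. It has at most k/4 + 3 ≤ k/2 vertices. The cells and H are chosen independently of any drawing. In every drawing, the bounded faces of H correspond exactly to the cells.

Given a Y-generic drawing of M, complete the induced drawing of H to a triangulation M′ on V(H). Every inner face of M′ lies in one cell, and its vertices are among the at most 3r vertices of the triangles of that cell. Record the following data.

1. For each cell, the vertex triples of the faces of M′ in it. There are at most 2^{(3r)³·2k} possibilities. These data determine M′ and the cell containing each of its inner faces.
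2. The location map of Y in M′. There are at most A(⌊k/2⌋,2k) possibilities. We now know the cell containing each point of Y.
3. For each point of Y, its face of M within that cell. There are at most r^{2k} possibilities.

Since r is an absolute constant, (1) gives a(k) ≤ 2^{O(k)} a(⌊k/2⌋). As a(k) is bounded for k < 12, it follows that a(k) ≤ 2^{O(k)}. Now apply (1) again. ∎

**Lemma 6.** Let Y be a set of t points in general position. Consider plane straight-line graphs H with at most t vertices such that V(H) ∪ Y is in general position and H has an outer triangle enclosing Y. Let Q(H) be the partition of Y in which points of V(H) are singletons and the other points are grouped by the faces of H. Then Q(H) takes at most 2^{O(t)} values.

*Proof.* Complete H to a triangulation M. Record:

* the set Y ∩ V(H);
* the isomorphism type of M, with its outer triangle and E(H) marked;
* the location map of Y ∖ V(H) in a fixed representative of that type.

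By (F2) and Lemma 5, there are 2^{O(t)} records. Two faces of M lie in the same face of H exactly when they are connected across unmarked edges. So the record determines Q(H). ∎

**Lemma 7.** Let B be a tree of maximum degree at most Δ, and let F be a set of t ≥ 2 of its vertices. Consider planar graphs T ⊇ B, possibly with extra vertices, and sets S ⊆ V(T) with |S| ≤ t. Let P(T,S) be the partition of F in which vertices of S are singletons and the other vertices are grouped by the components of T − S. Then P(T,S) takes at most 2^{O_Δ(t)} values.

*Proof.* Replace B by its minimal subtree containing F, so that all leaves lie in F. Let W consist of F and the vertices of degree at least 3 in B. Then |W| ≤ 2t. Let B₀ be the tree on W obtained by suppressing all other vertices. It does not depend on (T,S).

Given (T,S), put U = W ∪ (S ∩ V(B)), so |U| ≤ 3t. The components of B − U are paths, and there are fewer than 3t of them. Form a minor T′ of T as follows.

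1. Delete S ∖ V(B), and delete all components of T − S that miss B.
2. Contract edges of T − S so as to absorb each remaining vertex outside B into a vertex of B − S, without identifying two vertices of B.
3. Contract each component of B − U to a single vertex. Remove loops and parallel edges.

Then T′ is planar and has at most 6t vertices. The image B′ of B is a spanning tree of T′ and a subdivision of B₀. Put S′ = S ∩ V(B). Two vertices of F ∖ S are connected in T − S exactly when they are connected in T′ − S′.

Record the isomorphism type of T′ with E(B′), W and S′ marked. By (F2), there are 2^{O(t)} types. In a fixed representative of the type, suppress the vertices of the marked tree outside the marked set W. Record the isomorphism from the resulting tree to B₀. There are at most 2t(Δ!)^{2t} such isomorphisms. This identifies every vertex of F in the representative, and so determines P(T,S). ∎

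## 4. Proof of Theorem 1

Fix G and a spanning tree B of maximum degree at most Δ, and put w = w(G). For F ⊆ V(G) and Y ⊂ ℝ², call a bijection F → Y *extendable* if it is the restriction of a plane drawing of G. For 1 ≤ t ≤ n, let R(t) be the maximum number of extendable bijections F → Y, over all F and Y of size t. Put

$$q(t)=\min\{w,\ n/t\}\ge1.$$

**Proposition 8.** There is K = K(Δ) such that R(t) ≤ (K q(t))^t for all 1 ≤ t ≤ n.

*Proof.* We use induction on t. For t < 48, the bound R(t) ≤ t! suffices if K ≥ 48.

Let t ≥ 48, put q = q(t), and fix F and Y. There are only finitely many bijections, so a small enough perturbation of Y preserves all the extendable ones. We may therefore assume that Y is in general position.

*Step 1: a small separator.* Let φ: F → Y be extendable. Choose an extension in general position, add an enclosing triangle in general position, and complete the drawing to a triangulation T. It has n+3 vertices and treewidth at most w+3.

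Apply Lemma 4 to T and F with r = 2^{18}q. The separator has size at most t/16. Indeed, if q = n/t, use the first bound and n+3 ≤ 4n. If q = w, use the second bound and w+4 ≤ 5w. Adding the three outer vertices gives a set S with |S| ≤ t/8. Every component of T − S contains at most r vertices of F.

*Step 2: components are faces.* We claim that two vertices outside S are in the same component of T − S if and only if they lie in the same face of the induced plane graph T[S].

The forward implication is clear. For the converse, let f be a face of T[S] containing a vertex of T. For z ∈ f, let σ(z) be the smallest vertex, closed edge or closed inner face of T containing z.

Some vertex of σ(z) is outside S. Otherwise either z would lie on T[S], or f would be a face of T and contain no vertex. The vertices of σ(z) outside S are pairwise adjacent, so they determine one component of T − S. Since σ(z′) ⊇ σ(z) for z′ near z, this component is locally constant on f. It is therefore constant on f, which proves the claim.

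Consequently φ maps the partition P = P(T,S) of Lemma 7 to the partition Q = Q(T[S]) of Lemma 6. All parts have size at most r. Since T[S] has at most 2|S| faces, the number of parts is

$$m\le 3|S|\le t/2.$$

By Lemmas 6 and 7, there are at most C^t possible pairs (P,Q), where C = C(Δ).

*Step 3: matching the parts.* Fix (P,Q), and fix one representative in each part of P. There are at most 2^t choices for the set of images of the representatives. The restriction of φ to the representatives is extendable, so it then has at most R(m) possibilities. This restriction determines which part of Q corresponds to each part of P. Each of the other t − m vertices therefore has at most r possible images. Hence

$$R(t)\le(2C)^t\max_{1\le m\le t/2} r^{\,t-m}R(m).$$

We have q(m) ≤ qt/m and (t/m)^m ≤ e^t. By induction,

$$r^{\,t-m}R(m)\le(2^{18}q)^{t-m}(Kqt/m)^m\le(2^{18}eq)^tK^{t/2}.$$

Thus R(t) ≤ (2^{19}eC√K·q)^t. Taking K = max{48, (2^{19}eC)²} completes the induction. ∎

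Now let X be any n-point set, and let π: V(G) → X be a uniformly random bijection. If fix(G,π) ≥ t, then the restriction of π to some t vertices is extendable. So, for 1 ≤ t ≤ n,

$$\Pr[\mathrm{fix}(G,\pi)\ge t]\le\binom nt^2R(t)\frac{(n-t)!}{n!}=\binom nt\frac{R(t)}{t!}\le\left(\frac{e^2K\,n\,q(t)}{t^2}\right)^t.$$

This is at most 2^{−t} if t² ≥ 2e²Knw or t³ ≥ 2e²Kn². For t > n the probability is zero. Taking the least t that satisfies one of these two inequalities proves Theorem 1. ∎

## 5. Proof of Theorem 3

Let Y be a set of t ≥ k points. Call χ: Y → {1,…,k} *realizable* if some plane drawing of kS_k places a leaf of star χ(y) at each y ∈ Y. We claim that at most C^t k^k maps are realizable, for an absolute constant C. As before, we may assume that Y is in general position.

Given a drawing realizing χ, delete the leaves not on Y and perturb the centres into general position. Add an enclosing triangle and triangulate. The resulting triangulation M has t+k+3 ≤ 5t vertices. Move the leaves slightly so that the drawing is Y-generic and each y lies in a face incident with its leaf.

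Record the isomorphism type of M with its outer triangle and star edges marked, the location map of Y, and which corner of its face is the leaf of each y. By (F2) and Lemma 5, there are at most C^t records. A record determines the partition of Y by stars, and the parts can be named in at most k^k ways. This proves the claim.

Place kS_k uniformly at random on X. For given Y and χ, the probability that every y ∈ Y receives a leaf of star χ(y) is at most k^t(n−t)!/n!. So the probability that t leaves can stay fixed is at most

$$\binom ntC^tk^k\,\frac{k^t(n-t)!}{n!}\le k^k\left(\frac{eCk}{t}\right)^t.$$

For t = ⌈2k ln k / ln ln k⌉, this is exp(−(1−o(1))k ln k) < 1. There are only k centres, so Theorem 3 follows. ∎

Kang et al. also study a family of 3-connected graphs H_n and a clustering parameter C(X). They prove [13, Lemma 4.2] that

$$\mathrm{fix}^X(H_n)\le C(X)+k\le \mathrm{fix}^X(kS_k)+2k.$$

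Theorem 3 therefore improves their bounds on both FIX(H_n) and C(X) from O(n/log n) to O(√n log n / log log n). The known lower bound on C(X) is √n.

## 6. Proof of Theorem 2

For an integer i, let z_i = (32^{2ni}, 32^{−2ni}). These points lie on one branch of the hyperbola xy = 1, so they are in convex position. Put X_n = {z_1,…,z_n}.

**Proposition 9.** Every planar graph on n ≥ 4 vertices has a sequence L of at least n/2 distinct vertices with the following property. For every subsequence v_1,…,v_m of L and every strictly monotone sequence of integers i_1,…,i_m, some plane drawing places each v_j at z_{i_j}.

This implies Theorem 2. A bijection π: V(G) → X_n assigns distinct indices to the vertices of L. By the Erdős–Szekeres theorem, these indices are monotone on a subsequence of length at least √(n/2). That subsequence can be kept fixed.

To prove the proposition, we may add edges and assume that G is a plane triangulation, with outer vertices r₁, r₂, r₃.

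### A spanning tree with many leaves

A *Schnyder wood* [17] orients the inner edges and colours them 1, 2, 3 so that:

* all inner edges at r_i enter r_i and have colour i;
* around each inner vertex we see, clockwise, one outgoing edge of colour 1, incoming edges of colour 3, one outgoing edge of colour 2, incoming edges of colour 1, one outgoing edge of colour 3, and incoming edges of colour 2. The incoming blocks may be empty.

The edges of colour i, with the two outer edges at r_i, form a spanning tree B_i rooted at r_i. Walk around B_i, starting at the root in the outer face. This walk visits the *corners* of B_i, that is, the angles between consecutive tree edges. We use two standard results.

**(S1)** Every plane triangulation has a Schnyder wood with no counterclockwise directed cycle (Ossona de Mendez; Brehm; see [10]).

**(S2)** Each B_i is an orderly spanning tree [5]. In particular, neither end of an edge uv outside B_i is an ancestor of the other. If the walk meets u before v, then this edge lies in the last corner of u and the first corner of v.

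Choose a wood as in (S1). Then some B_i has at least n/2 leaves. This count is known (see [20]); we include a proof.

Let δ be the number of inner faces bounded by directed triangles. These triangles are all clockwise, and hence edge-disjoint. Their union has no other bounded face: such a face would lie to the left of all its boundary edges, and so would be enclosed by a counterclockwise cycle. The union has 3δ edges and at most n−3 vertices. Euler's formula therefore gives 2δ ≤ n−4.

A rooted ordered tree with ℓ leaves has exactly ℓ−1 pairs of consecutive sibling edges. Each of the other 2n−5−δ inner faces has an angle formed by such a pair in some B_i. If the face has an outer edge, take an end of that edge. Otherwise take the vertex with two incoming boundary edges; these edges have the same colour. Thus the three trees have in total at least

$$3+(2n-5-\delta)\ge 3n/2$$

leaves. Let B be one with at least n/2 leaves, and let L list its leaves in the order of the walk.

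### The drawing

Number the first and last visits to the vertices consecutively along the walk, calling the numbers of v respectively a_v and b_v. A leaf gets a single number a_v = b_v. At most 2n numbers are used, and different vertices share none. The intervals I_v = [a_v,b_v] are nested according to ancestry and are otherwise disjoint.

Write each non-tree edge as uv with b_u < a_v. By (S2), it is an arc joining corners b_u and a_v in the complement of B. On the sphere this complement is a disc. So no two non-tree edges uv and u′v′ satisfy

$$b_{u'}<b_u<a_{v'}<a_v.\tag{2}$$

Reflection in the line x = y exchanges z_i and z_{−i}. We may therefore assume that i_1 < … < i_m. Relabel the numbers by integers, preserving their order, so that a_{v_j} = b_{v_j} = 2n·i_j. This is possible because consecutive prescribed values differ by at least 2n. Place every vertex v at

$$p_v=(32^{a_v},\,32^{-b_v}).$$

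These points are distinct, and each v_j is at z_{i_j}. It remains to show that the drawing is plane.

### Edges in logarithmic coordinates

Put Λ(x,y) = (log₃₂ x, −log₃₂ y). For an edge uv, define

$$\tau(uv)=\Big\{\big(\max(a_u-\alpha,\,a_v-\beta),\ \min(b_u+\alpha,\,b_v+\beta)\big):\ \alpha,\beta\in[0,\infty],\ \min(\alpha,\beta)=0\Big\}.$$

Every point of the segment p_u p_v has the form μ(32^{−α}p_u + 32^{−β}p_v), with min(α,β) = 0 and 1/2 ≤ μ ≤ 1. Its image under Λ is therefore within ℓ∞-distance log₃₂ 2 = 1/5 of τ(uv).

The sets τ have simple descriptions.

* For a non-tree edge uv, the set τ(uv) is the union of the horizontal segment [a_u,a_v] × {b_u} and the vertical segment {a_v} × [b_u,b_v].
* For a tree edge with parent s and child c, the set τ(sc) consists of the points (max(a_s, a_c−β), min(b_s, b_c+β)) with β ≥ 0. Each of its points (a,b) satisfies

$$I_c\subseteq[a,b]\subseteq I_s.\tag{3}$$

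Both kinds of set are unions of edges of the triangular tiling formed by the lines a ∈ ℤ, b ∈ ℤ and a+b ∈ ℤ. Disjoint edges of this tiling are at ℓ∞-distance at least 1/2, which exceeds 2/5. Hence two edges of G whose sets τ are disjoint are drawn as disjoint segments.

We now check that edges with no common endpoint have disjoint sets τ.

*Two non-tree edges uv and u′v′.* Their horizontal segments lie on different lines, and so do their vertical segments. Suppose that the horizontal segment of uv meets the vertical segment of u′v′. Then a_u < a_{v′} < a_v and b_{u′} < b_u < b_{v′}. The intervals I_u and I_{v′} are not nested, so b_u < a_{v′}. This gives (2), a contradiction. The other case is symmetric.

*A tree edge sc and a non-tree edge uv.* Suppose that τ(sc) contains a point (a,b_u) of the horizontal segment. By (3) and a ≥ a_u, we have I_c ⊆ I_u and b_u ≤ b_s. Since u differs from c and s, it is a proper ancestor of s. This gives b_u > b_s, a contradiction. A point of the vertical segment similarly gives I_c ⊆ I_v and a_v ≥ a_s, which is also impossible.

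*Two tree edges sc and s′c′.* A common point gives I_{c′} ⊆ I_s and I_c ⊆ I_{s′} by (3). The four vertices are distinct, so each of s and s′ is a proper ancestor of the other. This is impossible.

Thus edges with no common endpoint are disjoint. If a vertex lay on a non-incident edge, then, having degree at least 3, it would have an edge that meets that edge and shares no endpoint with it. So this cannot happen. This also excludes overlaps between adjacent edges. The drawing is plane, which proves Proposition 9 and Theorem 2. ∎
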